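\documentclass[oneside]{amsart}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{assumption}[subsection]{Assumption}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\fa}{\mathfrak{a}}
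\newcommand{\fb}{\mathfrak{b}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title[Lifting Calabi--Yau varieties over prisms]{Lifting Calabi--Yau varieties over prisms by gluing along a volume form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $(A,I)$ be a transversal prism, or a crystalline prism with $p>2$. Shi proved that a Calabi--Yau formal scheme over $A/I$ lifts to $A$ if its Hodge--de Rham spectral sequence degenerates and its prismatic cohomology is free in a certain range. We give a short proof that uses no derived deformation theory, no period functor and no duality. The hypotheses produce a crystalline \v{C}ech cocycle lifting the volume form, and local lifts are glued along the unique graphs on which this cocycle vanishes. We also remove the restriction $p>2$.
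\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In characteristic zero, Calabi--Yau varieties deform without obstruction, by the theorem of Bogomolov, Tian and Todorov. In characteristic $p$ they need not even lift to characteristic zero \cite{Hi}. Schr\"oer \cite{Sch} and Ekedahl--Shepherd-Barron \cite{ES} proved unobstructedness results that take a lift as given. Brantner and Taelman \cite{BT} then constructed lifts to $W(k)$, assuming Hodge--de Rham degeneration and torsion-free crystalline cohomology. Shi \cite{Shi} extended their lifting theorem to transversal and crystalline prisms, such as $(A_{\inf},\ker\theta)$. Over $W(k)$, Zou \cite{Zou} has given another proof, which follows the crystalline class of a volume form. All three proofs construct a period map on animated divided power rings and compute its derivative on shifted square-zero extensions.

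The aim of this article is to prove Shi's theorem by writing down the gluing maps of the lift. The tools are the classical \v{C}ech--de Rham complex for crystalline cohomology and the comparison of prismatic with crystalline cohomology.

\subsection*{Main results}
We prove the theorem in the following form.

\begin{theoremA}
Suppose that $(A,I)$ is a transversal prism, or a crystalline prism with $p>2$, and that $A$ has Tor-dimension $m\leqslant\infty$. Let $X$ be a smooth proper $p$-adic formal scheme of relative dimension $d$ over $A/I$, with a volume form $\omega$. Suppose that:
\begin{enumerate}
\item[(a)] the map $H^{d+1}(X,\Omega^{\geqslant d-1}_X)\to H^{d+1}_{\dR}(X/(A/I))$ is injective;
\item[(b)] the $A$-module $H^i_{\Prism}(X/A)$ is flat for $d<i\leqslant d+m$.
\end{enumerate}
Then $(X,\omega)$ extends to a compatible system $(X_n,\omega_n)_{n\geqslant1}$ of smooth proper $p$-adic formal schemes with volume forms over the rings $A/I^n$. The $X_n$ are the reductions of a smooth proper formal scheme $\mathscr X$ over $\Spf_{(p,I)}A$.
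\end{theoremA}

Degeneration of the Hodge--de Rham spectral sequence at $E_1$ means that all the maps $H^i(X,\Omega_X^{\geqslant r})\to H^i_{\dR}$ are injective, so it implies (a). Thus Theorem A contains \cite[Theorem A]{Shi}, which assumes degeneration, freeness of $H^i_{\Prism}(X/A)$ for $d\leqslant i\leqslant d+m$, and that $A$ is a domain. As a supplement, Proposition \ref{two} extends the theorem to all crystalline prisms with $p=2$.

\subsection*{Sketch of proof}
Let $S\to S/V$ be a square-zero extension of divided power rings such that the higher divided powers vanish on $V$. Let $Y$ be smooth over $S/V$ with a volume form $\omega$, and choose local lifts $U_i'$ of $Y$. Hypothesis (b) lifts the crystalline class of $\omega$ to $S$, and hypothesis (a) lets us choose the lift in the $d$-th step of the divided power filtration. A cocycle representing it has components $\alpha_i,\alpha_{ij},\alpha_{ijk},\dots$, where $\alpha_i$ is a volume form on $U_i'$ and $\alpha_{ij}$ is a primitive of $\alpha_j-\alpha_i$ near the diagonal of $U_i'\times U_j'$.

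Exactly one isomorphism $g_{ij}$ between the local lifts has a graph on which $\alpha_{ij}$ vanishes. (For $d=1$, think of the equation $\int\alpha_j=\int\alpha_i$.) The form $\alpha_{ijk}$ vanishes to second order along the diagonal, so uniqueness forces $g_{ik}=g_{jk}g_{ij}$. Hence the $U_i'$ glue. To pass from $A/I^n$ to $A/I^{n+1}$, we enlarge $A/I^{n+1}$ to a divided power ring $S$ in which $V=I^n/I^{n+1}$ is still an ideal. This does not change the gluing problem.

Several of these ideas are borrowed. Lifting the crystalline class of the form, under two conditions in degree $d+1$, is the strategy of Zou \cite{Zou}, who also uses envelopes of the diagonal and the complex $\Omega^{\geqslant d-1}$. Its antecedents in characteristic zero include \cite{KV,IM}. The condition on $V$ is that of the elementary extensions in \cite{BT}. The induction on $n$ and the Tor spectral sequence are as in \cite{Shi}, and our ring $S$ is the image of a map used in the proof of \cite[Proposition 4.1]{Shi}. Solving for $g_{ij}$ is an infinitesimal form of Moser's argument \cite{Mo}.

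What we add is the gluing construction of Section \ref{sec:glue}. It replaces the animated rings, the deformation and period functors, and the comparison of their obstruction theories in \cite{BT,Shi,Zou}. Serre duality, prismatic Poincar\'e duality and Stein factorization, all used in \cite{Shi}, are not needed either.

Section \ref{sec:cech} recalls the \v{C}ech--de Rham complex, Section \ref{sec:glue} glues, and Section \ref{sec:prism} proves Theorem A.

\subsection*{Conventions}
Unless stated otherwise, formal schemes are $p$-adic, and their products and differentials are $p$-completed. A \emph{volume form} in relative dimension $d$ is a global generator of $\Omega^d$. We write $\dd$ for the de Rham differential and PD for ``divided power''. A prism $(A,I)$ is \emph{transversal} if $A/I$ is $p$-torsion-free and \emph{crystalline} if $I=(p)$. The Tor-dimension of $A$ is the supremum of the $j$ for which the functor $\Tor_j^A$ is nonzero.

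If $S$ is $p$-complete, $J+pS$ is a PD ideal, and $X$ is a smooth formal scheme over $S/J$, we put
\[
R\Gamma_{\cris}(X/S)=R\varprojlim_{\nu\geqslant2}R\Gamma_{\cris}\bigl((X\otimes\mathbb F_p)/(S/p^\nu)\bigr).
\]
Sections \ref{sec:cech} and \ref{sec:glue} take place in the following setting.

\begin{assumption}\label{ass}
We are given a ring $S$ and ideals $V\subset J$. The rings $S$, $S_0=S/V$ and $R=S/J$ are $p$-complete, and:
\begin{enumerate}
\item[(i)] $JV=0$, the $R$-module $V$ is invertible, and $S_0$ has bounded $p$-power torsion;
\item[(ii)] $J+pS$ has a PD structure $\gamma$ that preserves $J$, with $\gamma_k(V)=0$ for all $k\geqslant2$.
\end{enumerate}
\end{assumption}

\section{Divided power envelopes and \texorpdfstring{\v{C}ech}{Cech}--de Rham complexes}\label{sec:cech}
Under Assumption \ref{ass}, let $Y$ be a smooth, separated, quasi-compact formal scheme of relative dimension $d$ over $S_0$, and put $X=Y\hot_{S_0}R$. We begin with a lemma on completions, which uses only condition (i).

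\begin{lemma}\label{flat}
Let $M$ be a $p$-complete $S$-module such that $M/p^\nu$ is flat over $S/p^\nu$ for every $\nu$. Then $M\to M\hot_SS_0$ is surjective, with kernel $VM\cong V\otimes_R(M\hot_SR)$.
\end{lemma}
\begin{proof}
Tensor the sequences $0\to V/(V\cap p^\nu S)\to S/p^\nu\to S_0/p^\nu\to0$ with $M$. They remain exact, and so does their limit, since the transition maps are surjective. If $p^c$ kills the $p$-power torsion of $S_0$, then $p^\nu V\subset V\cap p^\nu S\subset p^{\nu-c}V$. So the limit of the left-hand terms is $V\hot_SM$. This equals $V\otimes_R(M\hot_SR)$ because $V$ is finite projective over $R$.
\end{proof}

Cover $Y$ by finitely many affine opens $U_1,\dots,U_N$, each \'etale over the formal affine $d$-space. \'Etale maps lift uniquely along square-zero thickenings. So $U_i$ has a smooth lift $U_i'$ over $S$, with \'etale coordinates $x_i=(x_{i1},\dots,x_{id})$. For a nonempty set $\sigma$ of indices, the intersection $U_\sigma=\bigcap_{i\in\sigma}U_i$ is affine.

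\begin{definition}\label{transition}
Let $U\subset U_{ij}$ be an affine open. A \emph{transition} over $U$ is an $S$-morphism $g:U_i'|_U\to U_j'|_U$ that lifts the identity of $U$.
\end{definition}

Every transition is an isomorphism. Put $P=\mathcal O(U_i'|_U)$. Since the coordinates are \'etale, $g\mapsto g^*x_j$ is a bijection from the transitions to the lifts of $x_j|_U\in\mathcal O_Y(U)^d$ to $P^d$. Thus the transitions form a torsor under $(VP)^d$.

\begin{definition}
Embed $U_\sigma$ diagonally in $Z_\sigma=\prod_{i\in\sigma}U_i'|_{U_\sigma}$, the product being over $S$. Let $D_\sigma$ be the $p$-completed PD envelope of this embedding, compatible with $\gamma$, and let $\Omega_\sigma^\bullet=D_\sigma\otimes\Omega^\bullet_{Z_\sigma/S}$ be its de Rham complex. Put $\fa_\sigma=\ker(D_\sigma\to\mathcal O_Y(U_\sigma))$. Let $\fa_\sigma^{[r]}$ be the closure of its $r$-th divided power, with $\fa_\sigma^{[r]}=D_\sigma$ for $r\leqslant0$. The filtered \emph{\v{C}ech--de Rham complex} $C=\Fil^0C$ is given by
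\[
\Fil^rC^e=\bigoplus_{c+q=e}\ \bigoplus_{|\sigma|=c+1}\fa_\sigma^{[r-q]}\,\Omega^q_\sigma .
\]
Its differential is the \v{C}ech differential plus $(-1)^c\dd$.

The same construction applies to $Y/S_0$ and to $X/R$, with $0$ in place of $V$ and each open set serving as its own lift. We call the resulting filtered complexes $C_0$ and $\overline C$.
\end{definition}

The next proposition collects the classical facts we need about these complexes.

\begin{proposition}\label{classical}
\leavevmode
\begin{enumerate}
\item Fix $i\in\sigma$ and put $P=\mathcal O(U_i'|_{U_\sigma})$. For each other $j\in\sigma$, choose a transition $g_j$ from $U_i'$ to $U_j'$ over $U_\sigma$. Then $D_\sigma$ is the $p$-completed PD polynomial algebra over $P$ on the elements $t_{jl}=x_{jl}-g_j^*x_{jl}$. The same holds over any affine open of $U_\sigma$.
\item The reduction map $C\to C_0$ represents $R\Gamma_{\cris}(X/S)\to R\Gamma_{\cris}(X/S_0)$.
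\item Restriction to the diagonal gives isomorphisms, compatible as $r$ varies,
\[
H^e(\Fil^rC_0)\cong H^e(Y,\Omega_Y^{\geqslant r}),\qquad
H^e(\Fil^r\overline C)\cong H^e(X,\Omega_X^{\geqslant r}).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Adding elements of $J+pS$ to an ideal does not change the ring underlying its PD envelope compatible with $\gamma$ \cite[3.20]{BO}. So $D_\sigma$ is also the envelope of the section $(g_j)$ of $Z_\sigma\to\Spf P$. The $t_{jl}$ are relative \'etale coordinates vanishing on this section, and (1) follows from \cite[3.32]{BO}.

For the same reason, $D_\sigma$ is the envelope of $U_\sigma\otimes_{S_0}R/p$ in $Z_\sigma$. The crystalline cohomology of a closed subscheme of a smooth scheme is, functorially, the de Rham cohomology of its PD envelope \cite[Theorem 7.1]{BO}. Zariski descent and passage to the limit give (2).

Part (3) is the filtered Poincar\'e lemma \cite[Theorem 7.2]{BO}. Explicitly, over $S_0$ or $R$ and in the coordinates of (1), the homotopy $t^{[k]}\dd t\mapsto t^{[k+1]}$ preserves the filtration and removes the variables $t$ one at a time. What remains is the \v{C}ech complex of $\Omega^{\geqslant r}$ for an affine cover.
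\end{proof}

\begin{lemma}\label{sequence}
For every $r$ there is an exact sequence of complexes, compatible as $r$ varies,
\[
0\longrightarrow V\otimes_R\Fil^{r-1}\overline C\longrightarrow\Fil^rC\longrightarrow\Fil^rC_0\longrightarrow0.
\]
\end{lemma}
\begin{proof}
In the coordinates of Proposition \ref{classical}(1), let $D^r$ and $D^{\geqslant r}$ be the parts of $D_\sigma$ of degree $r$ and of degree at least $r$ in $t$. Then $\fa_\sigma=VP\oplus D^{\geqslant1}$. Since $V^2=0$ and $\gamma_k(V)=0$ for $k\geqslant2$, we get
\[
\fa_\sigma^{[r]}=VD^{r-1}\oplus D^{\geqslant r}.
\]
By Lemma \ref{flat}, this surjects onto $D^{\geqslant r}\hot_SS_0$ with kernel $V\otimes_R(D^{\geqslant r-1}\hot_SR)$. Each $\Omega_\sigma^q$ is finite free over $D_\sigma$, so the sequence is exact term by term. Its maps commute with the differentials, which are $S$-linear.
\end{proof}

\section{Gluing along a volume form}\label{sec:glue}
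We keep the notation of Section \ref{sec:cech} and fix a volume form $\omega$ on $Y$.

\begin{definition}
A \emph{gluing datum} consists of transitions $g_{ij}$ over $U_{ij}$, for $i<j$, and $d$-forms $\alpha_i$ on $U_i'$ lifting $\omega|_{U_i}$, such that $g_{ik}=g_{jk}g_{ij}$ over $U_{ijk}$ and $g_{ij}^*\alpha_j=\alpha_i$ over $U_{ij}$.
\end{definition}

A gluing datum defines a lift of $(Y,\omega)$ to $S$. To construct one, regard $\omega$ as an element of $H^d(\Fil^dC_0)=H^0(Y,\Omega^d_Y)$, and suppose that it lifts to the class of a cocycle $\alpha\in\Fil^dC^d$. Then $\alpha_i$ is a $d$-form on $U_i'$ that lifts $\omega|_{U_i}$, so it is a volume form. For $i<j<k$, the next two components satisfy
\begin{align}
\alpha_{ij}&\in\fa_{ij}\,\Omega_{ij}^{d-1},&\dd\alpha_{ij}&=\alpha_j-\alpha_i,\label{double}\\
\alpha_{ijk}&\in\fa_{ijk}^{[2]}\,\Omega_{ijk}^{d-2},&\dd\alpha_{ijk}&=\alpha_{ik}-\alpha_{ij}-\alpha_{jk}.\label{triple}
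\end{align}
The remaining components will not be used.

These forms can be pulled back to graphs of transitions. Let $U\subset U_\sigma$ be an affine open, let $i\in\sigma$ and $P=\mathcal O(U_i'|_U)$, and let $s:U_i'|_U\to Z_\sigma$ be a map whose components are transitions. By the universal property of the envelope, $s$ induces a PD map $(D_\sigma,\fa_\sigma)\to(P,VP)$. This extends to a map of differential graded algebras $s^*:\Omega_\sigma^\bullet\to\Omega_P^\bullet$, compatible with the projections between the $Z_\sigma$. By Assumption \ref{ass},
\begin{equation}\label{kill}
s^*\bigl(\fa_\sigma^{[2]}\bigr)=0.
\end{equation}

\begin{lemma}\label{moser}
Over each affine open $U\subset U_{ij}$ there is exactly one transition $g$ with $(1,g)^*\alpha_{ij}=0$.
\end{lemma}
\begin{proof}
Fix one transition $h$, and put $y_l=h^*x_{jl}\in P$ and $t_l=x_{jl}-y_l$. By Proposition \ref{classical}(1), forms on the envelope are series in the $t_l^{[k]}$ and $\dd t_l$ with coefficients in $\Omega_P^\bullet$. Give $t_l^{[k]}$ weight $k$ and $\dd t_l$ weight $1$, so that $\dd$ preserves weights. Write
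\[
\alpha_{ij}=\beta+\sum_{l=1}^d\bigl(t_l\beta_l+\dd t_l\wedge\epsilon_l\bigr)+(\text{terms of weight}\geqslant2)
\]
with $\beta,\beta_l\in\Omega_P^{d-1}$ and $\epsilon_l\in\Omega_P^{d-2}$. Since $\alpha_{ij}\in\fa_{ij}\Omega_{ij}^{d-1}$, both $\beta$ and $\epsilon_l$ lie in $V\Omega_P^\bullet$.

Let $g$ be the transition with $g^*x_{jl}=y_l+v_l$, where $v\in(VP)^d$. Pulling back along $(1,g)$ substitutes $v$ for $t$. As $v_l$ and $\dd v_l$ lie in $V\Omega_P^\bullet$, this kills $\dd t_l\wedge\epsilon_l$ and all terms of weight at least $2$. Hence
\begin{equation}\label{linear}
(1,g)^*\alpha_{ij}=\beta+\sum_{l=1}^d v_l\beta_l .
\end{equation}

Now $\alpha_i$ has weight $0$, and $\alpha_j=f\bigwedge_l(\dd y_l+\dd t_l)$ for a unit $f$ on $U_j'$. Comparing the coefficients of $\dd t_l$ in weight $1$ in \eqref{double} gives
\[
\beta_l-\dd\epsilon_l=(-1)^{l-1}(h^*f)\,\dd y_1\wedge\dots\wedge\widehat{\dd y_l}\wedge\dots\wedge\dd y_d .
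\]
The right-hand sides form a basis of $\Omega_P^{d-1}$. Since $\dd\epsilon_l\in V\Omega_P^{d-1}$ and $V^2=0$, so do the $\beta_l$. As $\beta\in V\Omega_P^{d-1}$, the expression \eqref{linear} vanishes for exactly one $v\in(VP)^d$.
\end{proof}

\begin{proposition}\label{glue}
If $\omega$ lies in the image of $H^d(\Fil^dC)\to H^d(\Fil^dC_0)$, then a gluing datum exists.
\end{proposition}
\begin{proof}
Take $\alpha$ as above, and let $g_{ij}$ be the transition over $U_{ij}$ given by Lemma \ref{moser}. Pulling back \eqref{double} along $(1,g_{ij})$ gives $g_{ij}^*\alpha_j=\alpha_i$.

Over $U_{ijk}$, pull back \eqref{triple} along $s=(1,\,g_{ij},\,g_{jk}g_{ij})$. We have $s^*\alpha_{ijk}=0$ by \eqref{kill}, and
\[
s^*\alpha_{ij}=(1,g_{ij})^*\alpha_{ij}=0,\qquad
s^*\alpha_{jk}=g_{ij}^*(1,g_{jk})^*\alpha_{jk}=0 .
\]
Therefore $(1,g_{jk}g_{ij})^*\alpha_{ik}=s^*\alpha_{ik}=0$. The uniqueness in Lemma \ref{moser} gives $g_{jk}g_{ij}=g_{ik}$.
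\end{proof}

\begin{theorem}\label{criterion}
Suppose that $H^{d+1}(X,\Omega_X^{\geqslant d-1})\to H^{d+1}_{\dR}(X/R)$ is injective and that $H^d_{\cris}(X/S)\to H^d_{\cris}(X/S_0)$ is surjective. Then a gluing datum exists.
\end{theorem}
\begin{proof}
Apply Lemma \ref{sequence} with $r=d$ and $r=0$. By Proposition \ref{classical} and the flatness of $V$ over $R$, we obtain a commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=small]
H^d(\Fil^dC)\arrow[r]\arrow[d]&H^d(\Fil^dC_0)\arrow[r,"\partial"]\arrow[d]&V\otimes_RH^{d+1}(X,\Omega_X^{\geqslant d-1})\arrow[d,hook]\\
H^d_{\cris}(X/S)\arrow[r,two heads]&H^d_{\cris}(X/S_0)\arrow[r,"0"]&V\otimes_RH^{d+1}_{\dR}(X/R).
\end{tikzcd}
\]
Hence $\partial=0$, and Proposition \ref{glue} applies.
\end{proof}

\section{The existence of lifts}\label{sec:prism}
Let $(A,I)$ be a transversal or crystalline prism, and put $R=A/I$ and $A_n=A/I^n$. In the transversal case $A_n$ is an iterated extension of invertible $R$-modules, so it is $p$-torsion-free and $p$-complete. In both cases $A=\varprojlim A_n$ is $p$-torsion-free. Consider the ring and ideal
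\[
E=\sum_{k\geqslant0}\frac{I^k}{k!}\subset A[1/p],\qquad E^+=\sum_{k\geqslant1}\frac{I^k}{k!}.
\]
The ideal $E^+$ is stable under $x\mapsto x^e/e!$ for $e\geqslant1$, because $e!\,(k!)^e$ divides $(ke)!$ for $k\geqslant1$. We have $E/E^+=R$. Indeed, in the transversal case $E^+\subset I[1/p]$ and $A\cap I[1/p]=I$, while in the crystalline case $E=A$ and $E^+=pA$.

Let $B$ be the $p$-adic completion of $E$. It is $p$-torsion-free, and the kernel $\fb=E^+B+pB$ of $B\to R/p$ is a PD ideal. The following lemma is well known.

\begin{lemma}\label{ringB}
The Frobenius $\varphi$ of $A$ extends to a Frobenius lift on $B$, and the composite $A\xrightarrow{\varphi}A\to B$ is a map of prisms $(A,I)\to(B,(p))$.
\end{lemma}
\begin{proof}
For $x\in I$ we have $\varphi(x)\in x^p+pA\subset pE$. So $\varphi(I^k/k!)\subset(p^k/k!)E\subset pE$ for $k\geqslant1$. Thus $\varphi$ preserves $E=A+E^+$ and kills $E^+$ modulo $p$. The $p$-th power map also kills the PD ideal $E^+$ modulo $p$. Hence $\varphi$ lifts Frobenius on $E$, and so on $B$, and $\varphi(I)\subset pB$.
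\end{proof}

\begin{lemma}\label{ringS}
Let $n\geqslant1$, with $n\geqslant2$ if the prism is crystalline and $p=2$. There is a ring $S\supset A_{n+1}$ with an ideal $J$ such that $S/J=R$, the subset $V=I^n/I^{n+1}$ is an ideal of $S$, and Assumption \ref{ass} holds. Moreover, there is a PD map of $A$-algebras $(B,\fb)\to(S,J+pS)$.
\end{lemma}
\begin{proof}
In the crystalline case take $S=A_{n+1}$ and $J=pS$, with the canonical divided powers. For $k\geqslant2$ we have $v_p(k!)\leqslant(k-1)/(p-1)<n(k-1)$. So $p^{n+1}$ divides $p^{nk}/k!$, and $\gamma_k(V)=0$. The other conditions are clear.

In the transversal case let $S$ and $J$ be the images of $E$ and $E^+$ in $A_{n+1}[1/p]$, with $\gamma_k(x)=x^k/k!$. Then $S=A_{n+1}+J$ and $J\subset IA_{n+1}[1/p]$. It follows that $S/J=R$ and $JV=0$. So $V$ is an ideal of $S$ with $V^2=0$, and $\gamma_k(V)=0$ for $k\geqslant2$. The inclusions $A_{n+1}\subset S$ and $A_n\subset S/V$ have cokernel killed by $n!$. Hence $S$ and $S/V$ are $p$-complete, with bounded $p$-power torsion. In particular $E\to S$ extends to $B$. This extension respects divided powers because $S$ is $p$-torsion-free.
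\end{proof}

We use three standard results on cohomology.
\begin{enumerate}
\item[(C1)] The prismatic cohomology of a smooth proper formal scheme is a perfect complex, and it commutes with base change along maps of bounded prisms \cite[Theorem 1.8]{BS}.
\item[(C2)] Let $(B,(p))$ be a crystalline prism, $\fb\ni p$ a PD ideal, and $\psi:B/\fb\to B/p$ the map induced by Frobenius. For $Z$ smooth over $B/\fb$, one has $R\Gamma_{\Prism}(\psi^*Z/B)\simeq R\Gamma_{\cris}(Z/B)$ \cite[Theorem 5.2]{BS}.
\item[(C3)] The crystalline cohomology of a smooth, separated, quasi-compact scheme commutes with derived base change along maps of PD rings in which $p$ is nilpotent \cite[Theorem 7.8]{BO}.
\end{enumerate}
The first two are combined below in the usual way; see \cite[Example 1.9]{BS} and \cite[\S1]{LL}.

\begin{proposition}\label{surj}
Let $X$ be smooth and proper over $R$, satisfying hypothesis \textup{(b)} of Theorem A. For $S$ as in Lemma \ref{ringS} and $S_0=S/V$, the map $H^d_{\cris}(X/S)\to H^d_{\cris}(X/S_0)$ is surjective.
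\end{proposition}
\begin{proof}
Put $K=R\Gamma_{\Prism}(X/A)$. The map $R\to B/p$ induced by Lemma \ref{ringB} is the composite of $R\to R/p=B/\fb$ with $\psi$. So (C1) and (C2) give $K\otimes^L_{A,\varphi}B\simeq R\Gamma_{\cris}(X/B)$. Apply (C3) to $B/p^\nu\to T/p^\nu$, for $T=S$ and $T=S_0$, and pass to the limit. Since $K$ is perfect, we obtain compatible isomorphisms
\[
K\otimes^L_{A,\varphi}T\simeq R\Gamma_{\cris}(X/T).
\]

For any $A$-module $M$, consider the spectral sequence
\[
\Tor_j^A(H^i(K),M)\Longrightarrow H^{i-j}(K\otimes_A^LM).
\]
The term $\Tor_j^A(H^{d+j}(K),M)$ vanishes for $1\leqslant j\leqslant m$ by (b), and for $j>m$ by the definition of $m$. So $H^d(K)\otimes_AM\to H^d(K\otimes^L_AM)$ is surjective. It follows that $M\mapsto H^d(K\otimes_A^LM)$ preserves surjections. Apply this to $S\to S_0$, with $A$ acting through $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
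Start with $(X_1,\omega_1)=(X,\omega)$, and suppose that $(X_n,\omega_n)$ has been constructed. Cover $X_n$ by finitely many affine opens with \'etale coordinates, and lift them to smooth formal schemes $W_i$ over $A_{n+1}$. Take $S$ as in Lemma \ref{ringS}, and put
\[
Y=X_n\hot_{A_n}S_0,\qquad U_i'=W_i\hot_{A_{n+1}}S .
\]
By (a), Proposition \ref{surj} and Theorem \ref{criterion}, there is a gluing datum for the $U_i'$ and the pullback of $\omega_n$.

This datum is already defined over $A_{n+1}$. To see this, let $U\subset U_i$ be an affine open, and put $Q=\mathcal O(W_i|_U)$ and $P=\mathcal O(U_i'|_U)$. Lemma \ref{flat} applies over $A_{n+1}$ as well as over $S$, and identifies both $VQ$ and $VP$ with $V\otimes_R\mathcal O_X(U)$. So $VQ\to VP$ is bijective. The transitions over $A_{n+1}$ and over $S$ are torsors under $(VQ)^d$ and $(VP)^d$, and the lifts of the volume form are torsors under $VQ$ and $VP$. Base change to $S$ is therefore bijective on transitions and on lifts of the form. Hence the $g_{ij}$ and $\alpha_i$ descend, together with the identities between them.

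Gluing the $W_i$ gives a smooth lift $(X_{n+1},\omega_{n+1})$ of $(X_n,\omega_n)$. It is proper, since properness is insensitive to nilpotent thickenings. This completes the induction.

The smooth proper schemes $X_n\otimes_{A_n}A/(p,I)^n$ are compatible under reduction. Since $(p,I)$ is finitely generated, they are the reductions of a formal scheme $\mathscr X$ over $\Spf_{(p,I)}A$; on affine opens this is \cite[Tag 09B8]{Stacks}. By construction $\mathscr X$ is smooth and proper, and its base change to $A_n$ is $X_n$.
\end{proof}

We end with two supplements, neither of which was used above.

\begin{remark}[Extending a given deformation]
Suppose that the Hodge--de Rham spectral sequence of $X$ degenerates, and let $X_{n+1}$ be any lift of $X_n$. The obstruction to lifting $\omega_n$ to $X_{n+1}$ lies in $V\otimes_RH^1(X,\Omega^d_X)$, and base change to $S$ does not alter it. This group injects into $V\otimes_RH^{d+1}_{\dR}(X/R)$. There the obstruction is the boundary of the class of $\omega_n$ in $H^d_{\cris}(X/S_0)$, which vanishes by Proposition \ref{surj}. By induction, every deformation of $X$ over $A_n$ carries a volume form, and therefore extends to $A_{n+1}$. This recovers \cite[Proposition 4.2]{Shi}; compare \cite[Theorem A(ii)]{Zou}.
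\end{remark}

For a crystalline prism with $p=2$, \cite[Remark 4.4]{Shi} assumes that a lift to $A/4$ exists, except over $W(k)$, where \cite{BT} provides one. With one more comparison theorem, due to Li and Liu, Theorem \ref{criterion} supplies this lift in general.

\begin{proposition}\label{two}
Theorem A also holds for crystalline prisms with $p=2$.
\end{proposition}
\begin{proof}
Only the step $n=1$ is missing. Take $S=A/4$ and $J=V=2S$. In place of the canonical divided powers, use those with $\gamma_k=0$ for all $k\geqslant2$. Assumption \ref{ass} holds with $S_0=R$. By Theorem \ref{criterion}, it suffices to show that $H^d_{\cris}(X/S)\to H^d_{\dR}(X/R)$ is surjective.

Let $\dR_{-/A}$ denote $p$-completed derived de Rham cohomology. For a polynomial $A$-algebra $Q$ there is a functorial map $\Omega^\bullet_{Q/A}\to\Omega^\bullet_{(Q/4)/S}\simeq R\Gamma_{\cris}((Q/2)/S)$. By left Kan extension, the natural map
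\[
\rho:R\Gamma(X,\dR_{-/A})\longrightarrow R\Gamma_{\dR}(X/R)
\]
factors through $R\Gamma_{\cris}(X/S)$. By \cite[Theorem 1.5 and Example 1.6(4)]{LL}, which hold for every bounded prism, $\rho$ is identified with
\[
K\otimes^L_{A,\varphi}\dR_{R/A}\longrightarrow K\otimes^L_{A,\varphi}R,\qquad K=R\Gamma_{\Prism}(X/A).
\]
The proof of Proposition \ref{surj} shows that $H^d(K\otimes^L_{A,\varphi}A)\to H^d(K\otimes^L_{A,\varphi}R)$ is surjective. This map factors through $H^d(\rho)$, which is therefore surjective too.
\end{proof}

\end{document}
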